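\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Exact Quantization and Convergent Instanton Expansion in Orbifold ABJM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the large $N$ structure of the ABJM theory and its orbifolds on $S^3$ from the Fermi gas operator, with no conjectural input. For every real level $k>0$ we prove an exact quantization condition for all but finitely many energy levels. It consists of a membrane series and a worldsheet series, whose poles cancel and whose sum converges. From it we obtain the grand potential of the quiver $[U(N)\times U(N)]^r$ as a single sum over partitions, and we prove that its instanton expansion converges. This establishes the analyticity assumed by Honda and Moriyama, and their formula follows. We also find the asymptotics of the partition function uniformly in the length of the quiver. When $r$ is of order $\sqrt N$, the Airy function is multiplied by an Euler product of orbifold instantons.
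\end{abstract}

\tableofcontents

\section{Introduction and Summary}\label{intro}

The ABJM theory \cite{ABJM} describes $N$ M2-branes on $\mathbb C^4/\mathbb Z_k$. Repeating its quiver $r$ times gives the orbifold ABJM theory, which is dual to M-theory on $AdS_4\times S^7/(\mathbb Z_r\times\mathbb Z_{kr})$. By localization \cite{KWY}, its partition function $Z_r(N)$ on $S^3$ is that of an ideal Fermi gas \cite{MP,HM},
\begin{align}
\Xi_r(\mu)=\sum_{N=0}^\infty e^{\mu N}Z_r(N)=\det(1+e^\mu\rho^r)=\prod_{n=0}^\infty(1+e^{\mu-rE_n}),
\label{Xi}
\end{align}
where $e^{-E_0}>e^{-E_1}>\cdots$ are the eigenvalues of the ABJM density matrix $\rho$. We use \eqref{Xi} as the definition when $k$ or $r$ is not an integer.

Let us first recall what is known. Following \cite{HMO2}, one looks for a non-oscillatory grand potential $J_r(\mu)$ with
\begin{align}
\Xi_r(\mu)=\sum_{n\in\mathbb Z}e^{J_r(\mu+2\pi in)},\qquad
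Z_r(N)=\int_{\mu_0-i\infty}^{\mu_0+i\infty}\frac{d\mu}{2\pi i}\,e^{J_r(\mu)-\mu N}.
\label{replica}
\end{align}
For $r=1$ its cubic part gives the Airy function \cite{FHM,MP}. Its instanton part was conjectured in \cite{HMO2,HMO3,HMMO} on the basis of the WKB expansion, the topological string and numerical data. Honda and Moriyama \cite{HM} then found
\begin{align}
e^{J_r(\mu)}=\sum_{\sum_jn_j=0}\ \prod_{j=-\frac{r-1}2}^{\frac{r-1}2}e^{J_1(\frac{\mu+2\pi ij}r+2\pi in_j)},
\label{HM}
\end{align}
and read off from it a new kind of worldsheet instanton. Their argument takes the conjectured form of $J_1$ as input. As they stress, it also assumes that this form can be continued to complex $\mu$.

The subject has since been recast in terms of the spectrum. Exact quantization conditions were proposed in \cite{KM,CGM,GHM1,GHM2}, and put in a form invariant under $\hbar\to4\pi^2/\hbar$ in \cite{WZH,Hat}. Here $\hbar=\pi k$. Instanton terms have also been studied for other quivers \cite{HHO}, by a bootstrap of the Baxter equation \cite{BKT}, and from M2-branes and geometry \cite{Kur,BGPS,HY}. Much less has been proved. For operators of this type, the leading Weyl law is established in \cite{LST}. At the special value $\hbar=2\pi$, it is shown in \cite{DKS} that solutions of the quantization condition are eigenvalues and that they account for almost all of them. Identities for the quantum A-period are proved as formal series in \cite{Huang}. We know of no proof of the quantization condition, or of the convergence of the instanton expansion, for general real $\hbar$. The obstacle is that the coefficients have poles on a dense set of levels, which includes the integers.

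We now summarize our results. Set
\begin{align}
h=\frac{\pi k}2,\qquad C=\frac2{\pi^2k},\qquad n_0=\frac k{24}-\frac1{3k}.
\end{align}
Everything is built from one continued fraction with real parameters $\alpha,\nu$,
\begin{align}
R(y)=1-\frac{e^{-2E}v(y)}{R(y+i\alpha)},\qquad v(y)=2\cosh(2y+i\alpha)+2\cos\nu .
\label{R}
\end{align}
Expand $\log R(y)=\sum_nf_ne^{2ny}$, and use $t=E+f_0$ in place of $E$. This is the quantum mirror map of \cite{ACDKV,HMMO}. We define
\begin{gather}
w(y)=\sum_{n\ne0}\frac{f_ne^{2ny}}{e^{-2in\alpha}-1},\qquad
\sigma(y)=\sum_{n=1}^\infty\frac{(-1)^ne^{in\nu}e^{-2ny}}{2in\sin n\alpha},
\label{w}\\
\mathcal K(t;\alpha,\nu)=\frac{\langle e^{w(y)+\sigma(y)}\rangle}{\langle e^{w(-y)-\sigma(y)}\rangle},\qquad
\frac2\pi\im\log\mathcal K=\sum_{\ell=1}^\infty b_\ell(\alpha,\nu)e^{-2\ell t}\quad(t\in\mathbb R),
\label{K}
\end{gather}
where $\langle\cdot\rangle$ is the constant term in $e^{2y}$. Since $f_n=O(e^{-2|n|t})$, each $b_\ell$ is a trigonometric rational function obtained in finitely many steps.

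\medskip\noindent{\bf Quantization condition.}
For every $k>0$ and all sufficiently large $n$,
\begin{gather}
\Omega(E_n)=n+\frac12,
\label{QC}\\
\Omega(E)=Ct^2+n_0+\sum_{\ell=1}^\infty b_\ell\Bigl(\frac{\pi k}2,\frac{\pi k}2\Bigr)e^{-2\ell t}
+\sum_{m=1}^\infty b_m\Bigl(\frac{2\pi}k,\pi\Bigr)e^{-4mt/k},
\label{Omega}
\end{gather}
where $t(E)$ is the mirror map for $\alpha=\nu=h$. Two terms whose exponents $2\ell$ and $4m/k$ differ by less than a small fixed number are added first. Each such group has a finite limit at rational $k$. The series converges in a half-plane $\re E>E_*$, and $E_*$ can be chosen locally uniformly in $k$.

\medskip\noindent{\bf Grand potential.}
Let $k$ and $r$ be positive rational numbers, which covers all physical cases. Put $\omega(E)=\Omega(E)-CE^2-n_0$ and $X(\mu)=e^{2\pi i\Omega(\mu/r)}$. Then \eqref{replica} holds with absolute convergence for large $\re\mu$ and $\mu_0$, with the holomorphic function
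\begin{align}
e^{J_r(\mu)}&=e^{P_r(\mu)}\sum_\lambda\prod_i\frac{X(\mu+2\pi ia_i)}{X(\mu-2\pi ia_i')},
\label{main}\\
P_r(\mu)&=J_r^{\rm pert}(\mu)+\frac\pi{\sin\pi\partial_\mu}\,\omega\Bigl(\frac\mu r\Bigr)+\sum_{\ell=1}^\infty\gamma_\ell e^{-\ell\mu},
\label{P}\\
J_r^{\rm pert}(\mu)&=\frac{C\mu^3}{3r^2}+\Bigl(n_0+\frac{\pi^2C}{3r^2}\Bigr)\mu+rA .
\label{pert}
\end{align}
The sum runs over all partitions $\lambda$, with Frobenius coordinates $a_i,a_i'\in\{\frac12,\frac32,\dots\}$. The numbers $A(k)$ and $\gamma_\ell(k,r)$ are real constants, and the operator in \eqref{P} is defined in section \ref{secP}. For large real $\mu$, the difference $J_r-J_r^{\rm pert}$ is an absolutely convergent series of real decaying exponentials with polynomial coefficients. For integer $r$, the relation \eqref{HM} follows without any assumption. Unlike \eqref{HM}, the formula \eqref{main} has content also at $r=1$, and its form does not change with $r$.

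\medskip\noindent{\bf Long quivers.}
Let $Z^{\rm pert}_r(N)$ be the Airy function obtained from \eqref{pert}. For any fixed $k>0$, as $N\to\infty$ and uniformly in $1\le r\le N^2$,
\begin{align}
\frac{Z_r(N)}{Z_r^{\rm pert}(N)}=\frac{1+o(1)}{\prod_{n=1}^\infty(1-q_*^n)},\qquad
q_*=\exp\biggl(-\frac{8\pi}r\sqrt{\frac{2(N-n_0)}k}\biggr).
\label{long}
\end{align}
This resums the new instantons of \cite{HM} in the regime where they are not small.

\medskip
Three things are not proved here. We do not show that \eqref{QC} extends to the lowest levels. We do not evaluate in closed form the constants $A$ and $\gamma_\ell$, which depend on those levels. Finally, our $b_\ell$ are defined by \eqref{K}, and we compare them with the topological string only for $\ell=1,2$.

In section \ref{fermi} we construct a local solution of the eigenvalue equation. We prove the quantization condition in section \ref{quant} and the formula for the grand potential in section \ref{grand}. Section \ref{phys} treats the canonical partition function. We give examples in section \ref{example} and close with some open problems.

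\section{Fermi gas and its dual equation}\label{fermi}

The density matrix of \cite{MP} can be written as the kernel
\begin{align}
\rho(y,y')=\frac1{\sqrt{2\cosh y}}\,\frac1{4h\cosh\frac{\pi(y-y')}{2h}}\,\frac1{\sqrt{2\cosh y'}}
\label{rho}
\end{align}
on $L^2(\mathbb R)$. Suppose that $\psi\ne0$ is holomorphic and decays exponentially in $|\im y|\le h$, and that
\begin{align}
\psi(y-ih)+\psi(y+ih)=\frac z{2\cosh y}\psi(y),\qquad z=e^E.
\label{eq}
\end{align}
A Fourier transformation shows that $\psi/\sqrt{2\cosh y}$ is then an eigenfunction of $\rho$ with eigenvalue $e^{-E}$. To fix the freedom of multiplying by $ih$-periodic functions, we also impose the modular dual \cite{Fad} of \eqref{eq},
\begin{align}
F(y)\psi(y-i\pi)+F(-y)\psi(y+i\pi)=\tilde z\,\psi(y),\qquad F(y)=2i\sinh\frac{\pi(y-\frac{i\pi}2)}h .
\label{dual}
\end{align}
Note that $F(-y)=-F(y+i\pi)$. Common solutions of such pairs of equations have been studied in \cite{KS,Sci,Zak,BKP}, and the dual operator of the ABJM gas is used in \cite{Preti}. Our task is to control the solution for all real $h$.

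Throughout sections \ref{fermi} and \ref{quant}, $h$ ranges over a compact interval of $(0,\infty)$ containing $\pi$ in its interior, and $T=\re t$ is large. The letters $K,c$ denote positive constants depending only on the interval. We call $h$ \emph{generic} if $h/\pi$ is a quadratic irrational. Such values are dense, and for them $1/\sin nh$ and $1/\sin(n\pi^2/h)$ are $O(n)$. For a holomorphic function we write $G^*(y,t)=\overline{G(\bar y,\bar t)}$.

\subsection{Continued fractions}

In the strip $|\re y|\le\re E-2$ we have $|e^{-2E}v|\le4e^{-4}$. Hence \eqref{R} is a contraction on $|R-1|\le\frac12$ with ratio below $\frac12$. Its solution is $i\pi$-periodic and holomorphic in $y$ and $e^{-2E}$, and it satisfies $R^*(y)=R(-y)$. The $j$-th level of the fraction, $v(y+ij\alpha)$, enters with weight $O(2^{-j})$. So the first derivatives of $R$ in $\alpha,\nu,E$ are continuous and bounded in the strip. Since $f_0=O(e^{-2E})$, the mirror map is invertible, and Cauchy's estimate gives
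\begin{align}
|f_n|+|\partial_\alpha f_n|+|\partial_\nu f_n|+|\partial_tf_n|\le Ke^{-2|n|(T-3)}.
\label{fn}
\end{align}

We need two copies of this construction. From now on $R,f_n,E,w,\sigma,\mathcal K$ refer to the arguments $(y,t,\alpha,\nu)=(y,t,h,h)$. The same letters with a tilde refer to
\begin{align}
\Bigl(\frac{\pi y}h,\ \frac{\pi t}h,\ \frac{\pi^2}h,\ \pi\Bigr),
\end{align}
and are regarded as functions of $y$ and $t$. We set $\tilde z=e^{\tilde E}$. Then
\begin{align}
v(y)=4\cosh y\cosh(y+ih),\qquad\tilde v(y)=F(-y)F(y+i\pi).
\label{vv}
\end{align}
The two copies are tied together by the identity
\begin{align}
\pi f_n=h\tilde f_m\qquad\text{whenever }nh=m\pi\ne0 .
\label{res}
\end{align}
We prove it with Chambers' argument for the Hofstadter model \cite{Cha}, which was applied to mirror curves in \cite{HKT}.

Let $h/\pi=p/d$ in lowest terms, and let $M(y)=\bigl(\begin{smallmatrix}z&-v(y)\\1&0\end{smallmatrix}\bigr)$. By \eqref{R}, $M(y)$ maps the vector $(zR(y+ih),1)$ to $zR(y+ih)\cdot(zR(y),1)$. Hence $M(y)M(y+ih)\cdots M(y+i(d-1)h)$ has the eigenvalue
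\begin{align}
\Lambda(y)=z^d\prod_{j=1}^dR(y+ijh).
\end{align}
The trace $\Delta$ of this product is a Laurent polynomial in $e^{2y}$ of degree at most $d/2$. By cyclicity it is invariant under $y\to y+ih$. Since $e^{2ih}$ is a primitive $d$-th root of unity, $\Delta$ is independent of $y$. The determinant follows from
\begin{align}
\prod_{j=1}^{d}\Bigl[2\cosh\Bigl(x+\frac{2\pi ij}d\Bigr)+2\cos\nu\Bigr]=2\cos d\nu-2(-1)^d\cosh dx,
\end{align}
and equals $D(y)=2(-1)^p-2(-1)^{p+d}\cosh2dy$. For the second copy the product has $p$ factors, and the same formula gives the same $D(y)$.

On the imaginary axis $|D|\le4$, while $\Lambda$ is large. Therefore $\Lambda=\frac\Delta2(1+\sqrt{1-4D/\Delta^2})$, and likewise for $\tilde\Lambda$ and $\tilde\Delta$. The map $\Delta\mapsto\exp\langle\log\Lambda\rangle=\Delta+O(1/\Delta)$ is injective outside a disc whose radius is independent of $p$ and $d$. Its values at $\Delta$ and $\tilde\Delta$ are $e^{dt}$ and $e^{p\pi t/h}$, which are equal. Thus $\Delta=\tilde\Delta$ and $\Lambda=\tilde\Lambda$. Comparing Fourier coefficients of $\log\Lambda$ gives $df_n=p\tilde f_m$ for $(n,m)=(dj,pj)$ with $j\neq0$. This is \eqref{res}.

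\subsection{Cancellation of small denominators}

Consider $W=w+\tilde w$ in $|\re y|\le\frac45T$, first for generic $h$. Fix a small $\epsilon>0$. We pair the $n$-th term of $w$ with the $m$-th term of $\tilde w$ if $\delta=nh-m\pi$ satisfies $|\delta|<\epsilon$. Each term has at most one partner, and the denominators of unpaired terms are bounded below. A pair equals $G(h)/\delta$ with
\begin{align}
G(h)=\frac\delta{e^{-2i\delta}-1}f_ne^{2ny}+\frac\delta{e^{2\pi i\delta/h}-1}\tilde f_me^{2\pi my/h}.
\end{align}
By \eqref{res}, $G$ vanishes at $h=m\pi/n$. By \eqref{fn}, $|\partial_hG|\le K|n|(1+|y|+|t|)e^{-c|n|T}$ between $m\pi/n$ and $h$. The pair is therefore continuous in $h$ and bounded by $K(1+|y|+|t|)e^{-c|n|T}$. Summing over $n$ and $m$, we find that $W$ extends continuously to all $h$, is holomorphic in $y$ and $t$, and obeys
\begin{align}
|W(y)|\le K(1+|y|+|t|)e^{-cT}.
\label{Wbound}
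\end{align}
Moreover $W^*(y)=W(-y)$, and
\begin{align}
W(y-ih)-W(y)=\log R(y)-f_0,\qquad W(y-i\pi)-W(y)=\log\tilde R(y)-\tilde f_0 .
\label{Wshift}
\end{align}
These relations hold term by term for generic $h$, and by continuity for all $h$.

\subsection{Local solution}

We use the double sine function, defined for $|\im y|<\frac{h+\pi}2$ by
\begin{align}
\log s(y)=i\int_0^\infty\frac{d\xi}\xi\Bigl(\frac{\sin2y\xi}{2\sinh h\xi\,\sinh\pi\xi}-\frac y{\pi h\xi}\Bigr).
\end{align}
It satisfies $s^*(y)=s(-y)=1/s(y)$ and
\begin{align}
\frac{s(y+\frac{ih}2)}{s(y-\frac{ih}2)}=2\cosh y,\qquad
\frac{s(y+\frac{i\pi}2)}{s(y-\frac{i\pi}2)}=2\cosh\frac{\pi y}h .
\label{sshift}
\end{align}
Its poles are at $-i(\frac{h+\pi}2+mh+n\pi)$ with $m,n\ge0$, and its zeros are at the opposite points. For $\re y\ge1$,
\begin{align}
s(y)=e^{-\frac{iy^2}{2h}-is_0+V(y)},\qquad s_0=\frac{h^2+\pi^2}{24h},\qquad|V(y)|\le K(1+|y|)e^{-c\re y}.
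\label{sasym}
\end{align}
For $|\im y|\le h/2$ this follows by shifting the $\xi$ contour, the quadratic part being the contribution of $\xi=0$. Each further step by $ih$ changes $V$ by $O(e^{-2\re y})$, which gives the stated bound. For generic $h$ we have
\begin{align}
V(y-\tfrac{ih}2)=\sigma(y)+\tilde\sigma(y).
\label{Vsplit}
\end{align}
Indeed, by \eqref{sshift} the difference of the two sides has periods $ih$ and $i\pi$, so it is constant, and it vanishes as $y\to+\infty$.

Now define
\begin{align}
\varphi(y)=e^{ity/h}s(y+\tfrac{ih}2)e^{W(y)},\qquad
\chi(y)=\frac{\varphi(y)}{2\cosh y}=e^{ity/h}s(y-\tfrac{ih}2)e^{W(y)}.
\end{align}
All their poles and zeros lie on the imaginary axis. The function $\varphi$ is regular for $\im y>-h-\frac\pi2$, and $\chi$ is regular for $\im y>-\frac\pi2$. From \eqref{Wshift} and \eqref{sshift},
\begin{align}
\frac{\varphi(y-ih)}{\varphi(y)}=\frac{zR(y)}{2\cosh y},\qquad
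\frac{\varphi(y-i\pi)}{\varphi(y)}=\frac{\tilde z\tilde R(y)}{F(y)}.
\label{first}
\end{align}
Together with \eqref{R} and \eqref{vv}, this shows that $\varphi$ solves \eqref{eq} and \eqref{dual}. Both equations are symmetric under reflection, so $\varphi(-y)=\varphi^*(y)$ solves them too.

\section{Derivation of the quantization condition}\label{quant}

The solution $\varphi$ is defined only between the turning points $y\approx\pm t$. To reach \eqref{QC} we show that
\begin{itemize}
\item a Fourier integral of $\chi$ gives a solution which decays beyond the turning point,
\item the phase of its connection coefficient is given by \eqref{Omega},
\item the series converges for every $k$, and
\item the resulting eigenvalues carry the label $n$ stated in \eqref{QC}.
\end{itemize}
Each step takes one subsection.

\subsection{Decaying solution}

Let $\Gamma$ run from $-\frac34T-i\infty$ up to the real axis, along it to $\frac34T$, and down to $\frac34T-i\infty$. We define
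\begin{align}
\psi(y)=\int_\Gamma\frac{d\eta}{\sqrt{2\pi h}}\,e^{-iy\eta/h}\chi(\eta).
\label{psi}
\end{align}
By \eqref{Wbound} and \eqref{sasym}, the integrand decays in $|\im\eta|$ on both vertical parts at the rate $(\re y-\frac T4+O(e^{-cT}))/h$. So $\psi$ is holomorphic for $\re y>T/3$. Lowering the horizontal part to $\im\eta=-\pi/4$ shows that $\psi=O(e^{-\pi\re y/4h})$ as $\re y\to\infty$ with $\im y$ bounded.

The function $\psi$ solves \eqref{eq}. Indeed, $\psi(y-ih)+\psi(y+ih)$ is the integral \eqref{psi} with $\varphi$ in place of $\chi$. Multiplying by $2\cosh y$ and shifting the contour replaces $\varphi(\eta)$ by $\varphi(\eta-ih)+\varphi(\eta+ih)=z\chi(\eta)$. No pole is crossed.

It also solves \eqref{dual}. The function $\chi$ obeys \eqref{dual} with $-\tilde z$ in place of $\tilde z$. Insert this in \eqref{psi} and shift the two terms by $\pm i\pi$. Again no pole is crossed, because $F(\eta)\chi(\eta-i\pi)=-\tilde z\tilde R(\eta)\chi(\eta)$ is regular for $\im\eta>-\frac\pi2$. The claim then follows from the elementary identity
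\begin{align}
e^{\pi y/h}F(i\pi+\eta)+e^{-\pi y/h}F(i\pi-\eta)=-e^{-\pi\eta/h}F(y)-e^{\pi\eta/h}F(-y).
\end{align}

Next take $\frac13T<\re y<\frac23T$. By \eqref{sshift}, $s$ grows at most like $(2\cosh\frac T4)^{\im\eta/h}$ in $|\re\eta|\le T/4$. The integrand therefore decays there as $\im\eta\to+\infty$, and we may push the middle of $\Gamma$ to $+i\infty$. This gives $\psi=\psi_1+\psi_1^*$. Here $\psi_1$ is the integral over a contour $\Gamma_1$ from $\frac14T+i\infty$ to $\frac34T-i\infty$, and $\psi_1^*$ is the integral over its mirror image. The preceding argument shows that $\psi_1$ solves both equations.

We claim that $\psi_1$ is proportional to $\varphi^*$. By \eqref{eq} and \eqref{dual}, the Casoratians
\begin{align}
&\psi_1(y-ih)\varphi^*(y)-\psi_1(y)\varphi^*(y-ih),\nonumber\\
&F(y)\bigl[\psi_1(y-i\pi)\varphi^*(y)-\psi_1(y)\varphi^*(y-i\pi)\bigr]
\end{align}
are respectively $ih$-periodic and $i\pi$-antiperiodic. As $\im y\to-\infty$, the function $\psi_1$ stays bounded, since $\re\eta>0$ on $\Gamma_1$. By \eqref{first}, $\varphi^*$ decreases geometrically under either downward shift. Hence both Casoratians vanish, and $\psi_1/\varphi^*$ has periods $ih$ and $i\pi$. It is constant for generic $h$, and by continuity for all $h$. Calling the constant $\kappa(t)$, we obtain
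\begin{align}
\psi(y)=\kappa(t)\varphi(-y)+\kappa^*(t)\varphi(y).
\label{conn}
\end{align}
The contours can be kept fixed under small changes of $t$ and $h$. So $\kappa$ is holomorphic in $t$ and continuous in $h$.

\subsection{Connection coefficient}

For $\frac14T\le\re y\le\frac34T$, equation \eqref{sasym} gives
\begin{align}
\chi(y)&=e^{\frac{ity}h-\frac{iy^2}{2h}-\frac y2+\frac{ih}8-is_0}\,e^{W(y)+V(y-\frac{ih}2)},\nonumber\\
\varphi^*(y)&=e^{-\frac{ity}h+\frac{iy^2}{2h}+\frac y2-\frac{ih}8+is_0}\,e^{W(-y)-V(y-\frac{ih}2)}.
\label{edge}
\end{align}
We also have the Gaussian integral
\begin{align}
\int_{\Gamma_1}\frac{d\eta}{\sqrt{2\pi h}}\,e^{\frac{i(t-y)\eta}h-\frac{i\eta^2}{2h}+\beta\eta}
=e^{-\frac{i\pi}4+\frac{i(t-y)^2}{2h}+\beta(t-y)-\frac{ih\beta^2}2}.
\label{gauss}
\end{align}
If $W$ and $V$ were absent, $\kappa$ would therefore equal
\begin{align}
\kappa_0=e^{-\frac t2+\frac{it^2}{2h}+\frac{ih}8-2is_0-\frac{i\pi}4}=e^{-\frac t2+\frac{i\pi}2(Ct^2+n_0-\frac12)}.
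\end{align}
We write $\kappa=\kappa_0g$ and establish three properties of $g$.

First, put $y=t/2$ and $\eta=t/2+\xi$. Take $\Gamma_1$ along $\xi\in e^{-i\pi/4}\mathbb R$ for $|\re\xi|\le T/4$, and vertical beyond. Then $g$ is the average of a function $e^U$ with the normalized weight proportional to $e^{-i\xi^2/2h-\xi/2}$, where $|U|\le K(1+|t|+|\xi|)e^{-cT}$. The weight is at most $Ke^{-|\xi|}$ on this contour. Using $|e^U-1|\le|U|e^{|U|}$, we get
\begin{align}
|g-1|\le K\varepsilon e^{K\varepsilon},\qquad\varepsilon=(1+|t|)e^{-cT}.
\label{gup}
\end{align}

Second, let $h$ be generic. By \eqref{Vsplit}, the last factors in \eqref{edge} are absolutely convergent series in the functions $e^{(2n+2\pi m/h)y}$, whose exponents are distinct. We integrate term by term with \eqref{gauss}, which sends $(n,m)$ to $(-n,-m)$. Comparing the terms with $n=m=0$ in $\psi_1=\kappa\varphi^*$ gives
\begin{align}
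g=\mathcal K\tilde{\mathcal K}.
\label{gK}
\end{align}
The constant terms in \eqref{K} can be evaluated on the line $\re y=1$. There $w$ is holomorphic in $e^{-2t}$ and vanishes at $e^{-2t}=0$. So for each generic $h$, $\log\mathcal K$ is a convergent power series in $e^{-2t}$ when $T$ is large enough, and the same holds for $\log\tilde{\mathcal K}$ in $e^{-2\pi t/h}$.

Third, we show that
\begin{align}
\kappa\kappa^*=e^{-E}.
\label{unit}
\end{align}
Let $h$ be generic and $t$ real. After removing the factor $e^{ity/h-iy^2/2h}$, let $a$ be the coefficient of $e^{-y/2}$ in $\chi$, and $a'$ that of $e^{y/2}$ in $\varphi$. Both have modulus tending to one as $t\to\infty$. The integral over $\Gamma_1$ maps $\chi$ to $\kappa\varphi^*$. By \eqref{eq} it maps $\varphi$ to $\kappa z\chi^*$. Hence \eqref{gauss} gives $e^{-t/2}|a|=|\kappa a'|$ and $e^{t/2}|a'|=z|\kappa a|$, so that $z|\kappa|^2=1$ for large $t$. Analyticity in $t$ and continuity in $h$ give \eqref{unit} in general.

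Now \eqref{gup} gives $|g|\le e^{K\varepsilon}$, and \eqref{unit} gives $gg^*=e^{f_0}$. Thus $g$ has no zeros, and $|\log|g||\le K\varepsilon$ in a whole half-plane, including the region where $\varepsilon$ is large. The gradient estimate for harmonic functions gives $|g'/g|\le K\varepsilon$. Integrating horizontally from $T=+\infty$, we find $|\log g|\le K\varepsilon$. We can therefore define
\begin{align}
\Omega=Ct^2+n_0+\mathcal B(t),\qquad\mathcal B=\frac{\log g-\log g^*}{\pi i}.
\end{align}
This function is real on the real axis and continuous in $h$. It satisfies
\begin{align}
\kappa/\kappa^*=e^{i\pi(\Omega-\frac12)},\qquad|\omega(E)|\le K(1+|E|)e^{-c\re E}.
\label{obound}
\end{align}

In particular $\Omega$ is increasing for large real $E$. For each large integer $j$, the equation $\Omega(E)=j+\frac12$ has a unique large solution $E^{(j)}$. At this energy the right side of \eqref{conn} is $\kappa[\varphi(-y)+(-1)^j\varphi(y)]$. It has parity $(-1)^j$, is holomorphic in $|\re y|<\frac23T$, $|\im y|<h+\frac\pi2$, and is nonzero by \eqref{first}. It joins $\psi(y)$ on the right to $(-1)^j\psi(-y)$ on the left. The result is a decaying solution of \eqref{eq}, so $e^{-E^{(j)}}$ is an eigenvalue of $\rho$.

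\subsection{Convergence and pole cancellation}

By \eqref{gK}, $\mathcal B$ equals the two series in \eqref{Omega} for generic $h$, but so far only in a half-plane depending on $h$. We remove this restriction by using the uniform bound $|\mathcal B|\le K|t|$ for $T\ge T_0$.

Fix any $h_0$. Group the exponents $2\ell$ and $2\pi m/h_0$ into clusters of one or two, joining those which differ by less than a small $\epsilon$. Neighboring clusters are separated by a distance between $\epsilon$ and $2$. Choose a smooth partition of unity $\theta_j(\lambda)$ on $[0,\infty)$, with $\theta_j=1$ near the $j$-th cluster. The lengths of the supports and the derivatives can be bounded uniformly in $j$. Write $\theta_j(\lambda)=\int\check\theta_j(\tau)e^{-i\lambda\tau}d\tau$, so that $|\check\theta_j|\le K(1+|\tau|)^{-3}$, and put
\begin{align}
\mathcal B_j(t)=\int_{-\infty}^\infty\check\theta_j(\tau)\,\mathcal B(t+i\tau)\,d\tau .
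\end{align}
This is holomorphic in $t$, continuous in $h$, and bounded by $K|t|$ uniformly in $j$.

The convolution multiplies $e^{-\lambda t}$ by $\theta_j(\lambda)$. So for generic $h$, $\mathcal B_j$ is a finite sum of exponentials $e^{-\lambda t}$ with $\lambda\ge\lambda_j=\min\operatorname{supp}\theta_j$. The maximum principle for $e^{\lambda_jt}\mathcal B_j/t$ gives
\begin{align}
|\mathcal B_j(t)|\le K|t|\,e^{-\lambda_j(T-T_0)}.
\label{Bj}
\end{align}
Hence $\sum_j\mathcal B_j$ converges for $T>T_0$, uniformly in $h$. It equals $\mathcal B$ for generic $h$ by analytic continuation, and then for all $h$ by continuity.

For generic $h$ close to $h_0$, $\mathcal B_j$ is exactly the sum of the terms of \eqref{Omega} in the $j$-th cluster. That sum therefore has a limit as $h\to h_0$. This proves the convergence of \eqref{Omega}, and with it the cancellation of poles discovered in \cite{HMO2,KM}. If two exponents merge, the limit is $e^{-\lambda t}$ times a linear function of $t$.

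For rational $k$ with numerator $k_0$, all exponents are multiples of $2/k_0$. Substituting the mirror map, we obtain
\begin{align}
\omega(E)=\sum_{j=1}^\infty(p_j+p_j'E)e^{-2jE/k_0},
\label{orat}
\end{align}
where the real coefficients $p_j,p_j'$ grow at most geometrically by \eqref{Bj}.

\subsection{No missing levels}

It remains to show that $E^{(j)}=E_j$. We use Kellogg's theorem \cite{Pin}. Consider a continuous symmetric kernel on a compact interval, whose minors at ordered points are nonnegative, and positive at distinct interior points. The theorem states that its eigenvalues are positive and simple, and that its $n$-th eigenfunction, counted from $n=0$, has exactly $n$ interior zeros. The minors of \eqref{rho} are positive by the Cauchy determinant formula. The substitution $y=\tan\vartheta$ gives a continuous kernel on a compact interval, so the theorem applies.

The levels $E_n$ are thus simple, and they are continuous in $h$ because $\rho$ is continuous in norm. Since $E^{(j)}$ is also continuous, its label $n$ is independent of $h$. It suffices to count the zeros of $\psi$ at $h=\pi$, that is at $k=2$, where wavefunctions are explicit (compare \cite{MZ,DKS}).

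Call the two ratios in \eqref{first} $L$ and $\tilde L$. They change sign under $y\to y+i\pi$ and $y\to y+ih$, respectively. With $\delta=h-\pi$, equations \eqref{eq} and \eqref{dual} become
\begin{align}
L(y)-\frac1{L(y+i\delta)}=\frac z{2\cosh y},\qquad
F(y)\tilde L(y)-\frac{F(-y)}{\tilde L(y-i\delta)}=\tilde z .
\end{align}
At $h=\pi$ we have $F=2\cosh y$, $\tilde z=z$ and $L=\tilde L=e^\zeta$, where $4\cosh y\sinh\zeta=z$. We differentiate both equations in $h$ at fixed $t$, using $\partial_hF=-\frac2\pi(y-\frac{i\pi}2)\sinh y$. This gives
\begin{align}
\partial_h\log\frac L{\tilde L}=\frac{\tanh\zeta}\pi(\tau-y\tanh y)+\frac i2\tanh y-\frac{i\zeta'e^{-\zeta}}{\cosh\zeta},
\end{align}
with $\tau=\pi\partial_h(E-\tilde E)=t+O(te^{-2t})$. Since $L/\tilde L=\varphi(y-ih)/\varphi(y-i\pi)$, the left side equals $-i(\log\varphi)'(y-i\pi)$. Shifting $y$ by $i\pi$, we see that for real $t$ the function $\varphi$ continues along the whole real axis without zeros. Its phase $\theta=\arg(\varphi/\varphi(0))$ is odd and obeys
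\begin{align}
\theta'(y)=\frac{\tanh\zeta}\pi(\tau-y\tanh y).
\label{theta}
\end{align}
At $E=E^{(j)}$, the eigenfunction is proportional to $|\varphi|\cos(\theta-\frac{\pi j}2)$ on all of $\mathbb R$.

To integrate \eqref{theta}, set $\tanh\zeta=1$ for $0<y<t/2$. For $y>t/2$, set $\tanh y=1$ and $\sinh\zeta=\frac12e^u$ with $u=t-y$. The errors are exponentially small in $t$. We use
\begin{align}
\int_0^\infty y(1-\tanh y)\,dy&=\frac{\pi^2}{24},\nonumber\\
\int_{-\infty}^\infty u\,(\tanh\zeta-1_{u>0})\,du=\int_0^\infty\log(1-e^{-2\zeta})\,d\zeta&=-\frac{\pi^2}{12}.
\end{align}
The result is
\begin{align}
\theta(\infty)=\frac{t^2}{2\pi}-\frac\pi{24}+o(1)=\frac\pi2\Omega+o(1)=\frac{\pi j}2+\frac\pi4+o(1).
\end{align}
The phase increases while $y\tanh y<\tau$. On each side beyond that range it decreases by at most $\frac1{2\pi}\int_0^\infty ue^{-u}du+o(1)$, which is less than $\frac\pi4$. So $\theta-\frac{\pi j}2$ stays in $(-\pi j-\frac\pi2,-\pi j)$ on the left, increases monotonically in the middle, and stays in $(0,\frac\pi2)$ on the right. Its cosine has exactly $j$ zeros. Hence $E^{(j)}=E_j$, which completes the proof of \eqref{QC}.

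\section{Derivation of the grand potential}\label{grand}

We now pass from the spectrum to the determinant. Let $\mathcal E(x)=\sqrt{(x-n_0)/C}$. By \eqref{QC} and \eqref{obound},
\begin{align}
E_n=\mathcal E(n+\tfrac12)+O(e^{-c\sqrt n}).
\label{En}
\end{align}
The Euler--Maclaurin formula then defines a constant $A$ through
\begin{align}
\sum_{n<N}E_n=\frac{2(N-n_0)^{3/2}}{3\sqrt C}-A-\frac{\mathcal E'(N)}{24}+O(N^{-5/2}).
\label{A}
\end{align}
In the rest of this section $k$ and $r$ are fixed rational numbers, and constants may depend on them.

\subsection{Product formula}\label{secP}

For large $\re E$ and $\im E\ge0$ we have
\begin{align}
\im\Omega(E)\ge C\,\re E\,\im E .
\label{ImO}
\end{align}
For $\im E\ge1$ this is immediate from \eqref{obound}. For $\im E\le1$ it follows from Cauchy's estimate for $\omega'$ and the reality of $\omega$. The reflected bound holds in the lower half-plane. Consequently the product
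\begin{align}
\Theta_r(\mu,u)=\prod_{a=\frac12,\frac32,\dots}\bigl(1+uX(\mu+2\pi ia)\bigr)\Bigl(1+\frac1{uX(\mu-2\pi ia)}\Bigr)
\label{Theta}
\end{align}
converges locally uniformly for $u\ne0$ and $\mu$ in a right half-plane. Shifting the index gives
\begin{align}
\Theta_r(\mu+2\pi i,u)=\frac{\Theta_r(\mu,u)}{uX(\mu+\pi i)}.
\label{Tshift}
\end{align}

By \eqref{ImO}, $X(\mu)=-1$ only for real $\mu$. By \eqref{QC}, this happens exactly at $\mu=rE_n$. Thus $\Theta_r(\mu,1)$ and $\Xi_r(\mu)$ have the same simple zeros $rE_n+\pi i+2\pi i\mathbb Z$ in a right half-plane. We can write
\begin{align}
\Xi_r(\mu)=e^{P_r(\mu)}\Theta_r(\mu,1),
\label{prod}
\end{align}
with $P_r$ holomorphic there and real on the real axis. The periodicity of $\Xi_r$ implies, for some integer $j$,
\begin{align}
P_r(\mu+\pi i)-P_r(\mu-\pi i)=2\pi i\bigl(\Omega(\mu/r)+j\bigr).
\label{Pshift}
\end{align}

Let us solve this equation. The polynomial $J_r^{\rm pert}$ accounts for the part $C\mu^2/r^2+n_0$ of $\Omega$. Each term of \eqref{orat} is $e^{-\lambda\mu}$ times a linear function, and we define
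\begin{align}
\frac\pi{\sin\pi\partial_\mu}(p+p'\mu)e^{-\lambda\mu}=
\begin{cases}
-\Bigl[\dfrac{\pi(p+p'\mu)}{\sin\pi\lambda}+\dfrac{\pi^2p'\cos\pi\lambda}{\sin^2\pi\lambda}\Bigr]e^{-\lambda\mu},&\lambda\notin\mathbb Z,\\[10pt]
(-1)^\lambda\bigl(p\mu+\frac12p'\mu^2\bigr)e^{-\lambda\mu},&\lambda\in\mathbb Z.
\end{cases}
\label{sin}
\end{align}
Substitution shows that this solves \eqref{Pshift} for that term. The exponents $\lambda$ have a common denominator, so $\sin\pi\lambda$ takes finitely many values and the sum over terms converges. After subtracting these solutions and $j\mu$ from $P_r$, we are left with a periodic function, that is, a Laurent series in $e^\mu$.

This series has no positive powers. Indeed, in $|\im\mu|<\pi$ every factor of $\Theta_r(\mu,1)$ has positive real part, and the sum of their arguments is bounded by \eqref{ImO}. The sum of the arguments of the factors in \eqref{Xi} is $O(|\mu|^2)$ by \eqref{En}. So the imaginary part of the Laurent series grows at most polynomially in $\re\mu$, which excludes positive powers of $e^\mu$.

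It remains to fix $j$ and the constant term. For real $\mu\to\infty$ we have $\Theta_r(\mu,1)\to1$. Put $G(x)=\log(1+e^{\mu-r\mathcal E(x)})$. For fixed large $N$ we have $\int_N^\infty|G''|dx=O(N^{-1/2})+o(1)$, so the midpoint rule gives
\begin{align}
\log\Xi_r=N\mu-r\sum_{n<N}E_n+\int_N^\infty G\,dx+O(N^{-1/2})+o(1).
\end{align}
The integral is the difference of
\begin{align}
\int_{n_0}^\infty G\,dx&=-\frac{2C}{r^2}\operatorname{Li}_3(-e^\mu)=\frac{C(\mu^3+\pi^2\mu)}{3r^2}+o(1),\nonumber\\
\int_{n_0}^NG\,dx&=(N-n_0)\mu-\frac{2r(N-n_0)^{3/2}}{3\sqrt C}+o(1).
\end{align}
Using \eqref{A} and then letting $N\to\infty$, we find $P_r=J_r^{\rm pert}+o(1)$. So $j$ and the constant term vanish, and \eqref{P} is proved.

\subsection{Replicas}

We define $e^{J_r(\mu)}$ as the coefficient of $u^0$ in $e^{P_r(\mu)}\Theta_r(\mu,u)$. A term of order $u^0$ in \eqref{Theta} selects two finite sets $\{a_i\}$ and $\{a_i'\}$ of equal size. These are the Frobenius coordinates of a partition with $|\lambda|=\sum_i(a_i+a_i')$. This gives \eqref{main}.

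By \eqref{Tshift} and \eqref{Pshift}, the shift $\mu\to\mu+2\pi i$ divides $e^{P_r}\Theta_r$ by $u$. Its Laurent expansion is therefore
\begin{align}
e^{P_r(\mu)}\Theta_r(\mu,u)=\sum_{n\in\mathbb Z}u^ne^{J_r(\mu+2\pi in)},
\label{Laurent}
\end{align}
which converges absolutely and locally uniformly. At $u=1$ we obtain the first equation of \eqref{replica}. Integrating it against $e^{-\mu N}$ over one period gives the second.

For integer $r$, the numbers $j+ra$ with $|j|\le\frac{r-1}2$ as in \eqref{HM} run once over the positive half-integers. Hence
\begin{align}
\Theta_r(\mu,u)=\prod_j\Theta_1\Bigl(\frac{\mu+2\pi ij}r,u\Bigr).
\end{align}
The determinant \eqref{Xi} factorizes in the same way, so $e^{P_r}$ does too by \eqref{prod}. Inserting \eqref{Laurent} for each factor and taking the coefficient of $u^0$ gives \eqref{HM}. The constraint $\sum_jn_j=0$ is the vanishing of the total charge counted by $u$.

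\subsection{Convergence of the instanton expansion}

Put $q=e^{-16\mu/(kr^2)}$ and $x=e^{-2\mu/(k_0r)}$. Separating the quadratic part of $\Omega$, we find
\begin{align}
\frac{X(\mu+2\pi ia)}{X(\mu-2\pi ia')}=q^{a+a'}\,e^{-\frac{16\pi i}{kr^2}(a^2-a'^2)}\,
e^{2\pi i[\omega(\frac{\mu+2\pi ia}r)-\omega(\frac{\mu-2\pi ia'}r)]}.
\label{hook}
\end{align}
By \eqref{orat}, the last exponent is holomorphic in the two variables $x$ and $\mu x$ on a fixed polydisc, where it is bounded by $K(a+a')$. The weight of $\lambda$ in \eqref{main} is thus at most $(e^K|q|)^{|\lambda|}$. The sum over partitions is then holomorphic in $(q,x,\mu x)$ near the origin, and it equals one at $q=0$. Its logarithm is a convergent power series in these three variables.

Together with \eqref{P}, this proves that $J_r-J_r^{\rm pert}$ has an absolutely convergent instanton expansion for large real $\mu$. All exponents are real, so there are no oscillations. The coefficients are real because complex conjugation transposes $\lambda$.

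\section{Physical implications}\label{phys}

We next draw the consequences for the canonical partition function and for the new instantons of \cite{HM}.

\subsection{Perturbative part}

The polynomial \eqref{pert} agrees with that of \cite{HM}, and it gives
\begin{align}
Z_r^{\rm pert}(N)=e^{rA}\Bigl(\frac C{r^2}\Bigr)^{-1/3}\Ai\Bigl[\Bigl(\frac C{r^2}\Bigr)^{-1/3}\Bigl(N-n_0-\frac{\pi^2C}{3r^2}\Bigr)\Bigr].
\end{align}
We can now bound the error. Integrate \eqref{prod} over $\mu=\mu_*+i\tau$ with $|\tau|\le\pi$, where $\mu_*\sim r\sqrt{N/C}$ is the saddle point of $J_r^{\rm pert}-\mu N$. The modulus of the perturbative integrand is proportional to $e^{-C\mu_*\tau^2/r^2}$. The remaining factor is $1+O(e^{-c\mu_*})$ for $|\tau|\le\pi/2$, and is bounded elsewhere. Hence, for fixed rational $k$ and $r$,
\begin{align}
Z_r(N)=Z_r^{\rm pert}(N)\bigl(1+O(e^{-c\sqrt N})\bigr).
\end{align}

\subsection{Selection rule}

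The new instantons of \cite{HM} have weight $e^{-4n\mu/(kr^2)}$, with $n=2\sum_jn_j(rn_j+2j)$ and $\sum_jn_j=0$. The origin of this rule was left open there. In \eqref{hook}, a partition carries the weight $q^{|\lambda|}$, which corresponds to $n=4|\lambda|$.

The two descriptions are related by a classical bijection \cite{GKS}. Integer vectors with $\sum_jn_j=0$ correspond to $r$-cores, the partitions with no hook length divisible by $r$. The size of the core is $\frac r2\sum_jn_j^2+\sum_jjn_j$, which is $n/4$. A general partition exceeds its core by a multiple of $r$ boxes, and $q^r$ is a power of the ordinary worldsheet instanton $e^{-4\mu/(kr)}$. So the rule says that $n/4$ is the size of an $r$-core. For $r=2$ these sizes are the triangular numbers. For $r\ge4$ there is an $r$-core of every size \cite{GO}, so the rule allows exactly the positive multiples of four.

\subsection{Long quivers}

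We now prove \eqref{long}. Only \eqref{En} is needed, so $k$ and $r$ may be real. Let
\begin{align}
\beta=r\mathcal E'(N)=\frac r{2\sqrt{C(N-n_0)}},
\end{align}
so that $q_*=e^{-4\pi^2/\beta}$. Separating the filled Fermi sea in \eqref{Xi}, we write $Z_r(N)=S\exp(-r\sum_{n<N}E_n)$. Here $S$ is the coefficient of $u^0$ in $\prod_a(1+ux_a)(1+y_a/u)$, with $a=\frac12,\frac32,\dots$ and
\begin{align}
x_a=e^{-r(E_{N+a-1/2}-\mathcal E(N))},\qquad y_a=e^{-r(\mathcal E(N)-E_{N-a-1/2})}.
\end{align}
We set $y_a=0$ for $a>N$. For the linear spectrum $x_a=y_a=e^{-\beta a}$, this coefficient is $S_0=\sum_\lambda e^{-\beta|\lambda|}=\prod_n(1-e^{-n\beta})^{-1}$.

We claim that $S/S_0\to1$ uniformly in $1\le r\le N^2$. By \eqref{En},
\begin{align}
x_a,\,y_a\le\exp\Bigl(-\frac{c\beta a}{1+\sqrt{a/N}}\Bigr),
\label{dom}
\end{align}
and for $a\le N/2$,
\begin{align}
\log x_a,\ \log y_a=-\beta a\pm\frac{\beta a^2}{4(N-n_0)}+O\Bigl(\frac{\beta a^3}{N^2}+re^{-c\sqrt N}\Bigr).
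\label{taylor}
\end{align}
It suffices to treat sequences along which $\beta$ has a limit in $[0,\infty]$. If the limit is not zero, the claim follows from \eqref{dom} and \eqref{taylor} by dominated convergence.

Suppose then that $\beta\to0$. Since $\beta\ge cN^{-1/2}$, the terms with $a>N/2$ are negligible by \eqref{dom}. The terms with opposite signs in \eqref{taylor} cancel to first order in the product at $u=1$. Its logarithm therefore differs from that of the linear spectrum by $O(\beta^{-3}N^{-2})+o(1)=o(1)$. After division by this product, $S$ is the probability that a difference of two sums of independent Bernoulli variables vanishes. This difference has mean $O(\beta^{-2}N^{-1})+o(1)=O(1)$ and variance asymptotic to $1/\beta$. For such variables, the point probabilities differ from the normal density by at most an absolute constant divided by the variance \cite{Pit}. The probability is thus $\sqrt{\beta/2\pi}\,(1+o(1))$. The same holds for the linear spectrum, which proves the claim.

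Put $\mathcal F=rA-\frac23rC^{-1/2}(N-n_0)^{3/2}$. Since $rN^{-5/2}\to0$, equation \eqref{A} and the asymptotics of the Airy function give, uniformly,
\begin{align}
Z_r(N)\sim\frac{e^{\mathcal F+\beta/24}}{\prod_n(1-e^{-n\beta})},\qquad
Z_r^{\rm pert}(N)\sim\sqrt{\frac\beta{2\pi}}\,e^{\mathcal F+\pi^2/6\beta}.
\end{align}
The modular transformation of the Dedekind function,
\begin{align}
\frac{e^{\beta/24}}{\prod_n(1-e^{-n\beta})}=\sqrt{\frac\beta{2\pi}}\,\frac{e^{\pi^2/6\beta}}{\prod_n(1-q_*^n)},
\end{align}
now yields \eqref{long}.

Within this range of $r$, the Airy function is asymptotically exact if and only if $r=o(\sqrt N)$. In \cite{HM} the new instantons were identified with strings wrapping $\mathbb{CP}^1/\mathbb Z_r$. In the Fermi gas they are the modular transform of the particle-hole excitations near the Fermi level.

\section{Examples}\label{example}

Let us compute the first coefficients and compare them with earlier results. For general $\alpha,\nu$ and $Q=e^{-2t}$, iterating \eqref{R} gives $t=E-2\cos\nu\,e^{-2E}+O(e^{-4E})$ and, up to $O(Q^3)$,
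\begin{align}
f_{\pm1}=-Qe^{\pm i\alpha}-2Q^2\cos\nu\,e^{\pm3i\alpha},\qquad
f_{\pm2}=-Q^2\bigl(e^{\pm4i\alpha}+\tfrac12e^{\pm2i\alpha}\bigr).
\end{align}
Inserting these in \eqref{K}, we find
\begin{align}
\log\mathcal K=iQe^{i\nu}\cot\alpha+iQ^2\cot2\alpha\,\bigl(2+2\cos2\alpha+\tfrac12e^{2i\nu}\bigr)+O(Q^3).
\end{align}
The quantization function therefore begins as
\begin{align}
\Omega=Ct^2+n_0&+\frac{2\cos^2\frac{\pi k}2}{\pi\sin\frac{\pi k}2}e^{-2t}+\frac{5+8\cos\pi k+5\cos2\pi k}{2\pi\sin\pi k}e^{-4t}+\cdots\nonumber\\
&-\frac2\pi\cot\frac{2\pi}k\,e^{-4t/k}+\frac1\pi\cot\frac{4\pi}k\Bigl(5+4\cos\frac{4\pi}k\Bigr)e^{-8t/k}+\cdots.
\end{align}
The first line reproduces the membrane coefficients of \cite{HMO3,HMMO}. Applying \eqref{sin} to the second line gives $\sin^{-2}\frac{2\pi}k$ and $-\frac12\sin^{-2}\frac{4\pi}k-\sin^{-2}\frac{2\pi}k$. These are the worldsheet coefficients obtained in \cite{HMO2} from the topological string.

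At $k=2$ the leading poles of the two lines cancel and leave
\begin{align}
\Omega(E)=\frac{E^2}{\pi^2}-\frac1{12}+\frac{8E+2}{\pi^2}e^{-2E}+O(Ee^{-4E}).
\end{align}
For every integer $r\ge3$, this term contributes to $P_r$ as
\begin{align}
-\biggl[\frac{8\mu+2r}{\pi r\sin\frac{2\pi}r}+\frac{8\cos\frac{2\pi}r}{r\sin^2\frac{2\pi}r}\biggr]e^{-2\mu/r}.
\end{align}
The partition with one box contributes
\begin{align}
e^{-8\mu/r^2}\biggl[1+\Bigl(\frac{32\mu+8r}{\pi r}\sin\frac{2\pi}r-\frac{32}r\cos\frac{2\pi}r\Bigr)e^{-2\mu/r}+\cdots\biggr].
\end{align}
For $r=3$ these give the three terms
\begin{align}
\Bigl[\frac{16}9-\frac{4(4\mu+3)}{3\sqrt3\pi}\Bigr]e^{-2\mu/3},\qquad e^{-8\mu/9},\qquad
\Bigl[\frac{16}3+\frac{4(4\mu+3)}{\sqrt3\pi}\Bigr]e^{-14\mu/9}.
\end{align}
For $r=4$ the two leading terms combine into $[1-(2\mu+2)/\pi]e^{-\mu/2}$. All of these agree with section 6 of \cite{HM}. For $r=2$, the second case of \eqref{sin} gives $[\gamma_1-2(\mu^2+\mu)/\pi^2]e^{-\mu}$. The $\mu$ dependence again agrees, while the value $\gamma_1=2-2/\pi^2$ implied by \cite{HM} is not determined by our argument.

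\section{Discussions}

We have proved an exact quantization condition for the ABJM Fermi gas at every real level. From it we obtained a convergent formula for the grand potential of the orbifold theories, and the asymptotics of long quivers. The main step was the identity \eqref{res}, which cancels the small denominators already in the wavefunction.

Two further steps would turn these results into a proof of the full conjecture of \cite{HMMO}. One is to evaluate $A$ and $\gamma_\ell$, for which the expected answers at $r=1$ are contained in \cite{KEK,HMMO}. This amounts to trace identities involving all the levels. The other is to identify $b_\ell$ with the refined topological string to all orders. The formula \eqref{main} would then express the unrefined free energy through the Nekrasov--Shatashvili limit. We expect this to be related to the blowup equations of \cite{GG}.

If $\omega$ is dropped, the sum over partitions in \eqref{main} has the form of the fermionic partition function which counts branched covers of a torus \cite{Dij}. It would be interesting to derive this structure, and the Euler product \eqref{long}, from M2-branes in the orbifold geometry.

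Finally, sections \ref{grand} and \ref{phys} use only the analytic properties of $\Omega$. They apply to any repeated quiver whose levels obey a condition of the form \eqref{QC} with \eqref{orat}. The ABJ theory is the natural next case in which to seek such a condition.

\end{document}
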